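# Consistent truncations with massive modes beyond Sasaki–Einstein geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the consistent truncation with massive modes of type IIB supergravity from Sasaki–Einstein manifolds to all supersymmetric AdS₅ solutions supported by five-form flux and a varying axio-dilaton. The result is five-dimensional $\mathcal N=2$ supergravity with a massive vector multiplet. We then show that the scalar of dimension 8 and the two-forms of dimension 6 in the Sasaki–Einstein truncation exist on every AdS₅ vacuum, with arbitrary fluxes and without supersymmetry. Finally, we derive the obstructions to keeping these modes in a nonlinear truncation.

## 1 Introduction

Consistent truncations reduce ten-dimensional problems to problems with finitely many fields. Those retaining massive modes give holographic access to irrelevant and charged operators [4], but few are known.

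The basic example, reviewed by Cassani, Dall'Agata and Faedo [1], is type IIB supergravity on a squashed Sasaki–Einstein manifold. It yields $\mathcal N=4$ gauged supergravity with two vector multiplets [2, 3]. Around the supersymmetric vacuum it contains the gravity multiplet, a hypermultiplet, a massive gravitino multiplet and a massive vector multiplet. It can be enlarged on $T^{1,1}$ [5]. Using generalised geometry, Cassani, Josse, Petrini and Waldram [6] carried it over to the $\beta$-deformed backgrounds of [7], which are duality images of Sasaki–Einstein ones. For a general supersymmetric AdS₅ solution, the known truncation is to minimal supergravity, without massive modes [8].

Here we obtain three results.

1. **A nonlinear truncation on a larger class of spaces** (sections 2 and 3). Every supersymmetric AdS₅ solution with five-form flux and no three-form flux admits a consistent truncation keeping the bosons of the gravity and massive vector multiplets. The axio-dilaton may vary, as it does in F-theory, and the internal metric is then not Einstein.

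2. **Massive modes on every vacuum** (section 4). Every warped AdS₅ solution on a closed manifold has a scalar mode with $m^2=32$ and two-form modes with $m^2=16$, in AdS units. We give them in closed form. On Sasaki–Einstein manifolds they are the breathing mode and the fields $b_2,c_2$ of [1].

3. **A converse** (section 5). A smooth compact supersymmetric vacuum admits a truncation of standard Kaluza–Klein form keeping all these modes if and only if it is Sasaki–Einstein.

We work with the bosonic equations throughout. For varying axio-dilaton the model is $\mathcal N=2$ rather than $\mathcal N=4$, and for general three-form flux the modes are constructed at linear order. Section 5 identifies the obstructions behind both restrictions.

## 2 Type IIB supergravity on squashed Sasaki manifolds with varying axio-dilaton

We use the variables of [9],

$$
P=\frac{i\,d\tau}{2\tau_2},\qquad Q=-\frac{d\tau_1}{2\tau_2},\qquad G=\frac{i}{\sqrt{\tau_2}}\,(\tau\,dB-dC_2).
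$$

On a field of charge $n$ we set $D=d-inQ$. The fields $G$ and $P$ have charges 1 and 2, and $DP=0$. On forms of charge 1 we define the real-linear operator $\mathcal DX=DX+P\wedge X^*$, which squares to zero. The field equations are

$$
\mathcal DG=0,\qquad \mathcal D(i\star G)=G\wedge F_5,\qquad D\star P=-\tfrac14G\wedge\star G,\qquad dF_5=\tfrac i2G\wedge G^*,\qquad F_5=\star F_5, \tag{1}
$$

$$
R_{MN}=2\,\mathrm{Re}(P_MP_N^*)+\tfrac14\langle\iota_MF_5,\iota_NF_5\rangle+\tfrac12\mathrm{Re}\langle\iota_MG,\iota_NG^*\rangle-\tfrac18g_{MN}|G|^2. \tag{2}
$$

Here $\alpha\wedge\star\beta=\langle\alpha,\beta\rangle\mathrm{vol}$ and $|\alpha|^2=\langle\alpha,\alpha^*\rangle$. We orient the product of the internal space $Y$ and the spacetime $M$ by $\mathrm{vol}_Y\wedge\mathrm{vol}_M$, and write $*$ for the Hodge star on either factor. For an internal $r$-form $\beta$ and an external $p$-form $\alpha$, one has $\star(\beta\wedge\alpha)=(-1)^{p(5-r)}*\beta\wedge*\alpha$, up to scale factors.

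The internal spaces of interest have metric $ds^2(B)+\eta^2$. The transverse space $B$ is Kähler, with Kähler form $J$, and $\tau$ is holomorphic on it. There is a $(2,0)$-form $\Omega$ of charge $-1$, with $\Omega\wedge\overline\Omega=2J^2$, such that

$$
d\eta=2J,\qquad D\Omega\equiv d\Omega+iQ\wedge\Omega=3i\,\eta\wedge\Omega. \tag{3}
$$

The Ricci form of $B$ is therefore $6J-dQ$. Together with holomorphy of $\tau$, this gives

$$
R^B_{ij}=6\,\delta_{ij}+2\,\mathrm{Re}(P_iP_j^*),\qquad P\wedge\Omega=0. \tag{4}
$$

Couzens, Martelli and Schäfer-Nameki showed that these are the most general supersymmetric AdS₅ solutions with five-form flux and $G=0$ [10]. For constant $\tau$ they are Sasaki–Einstein. Otherwise a compact $Y$ contains 7-branes. As usual in F-theory, the equations are then imposed away from the branes, with prescribed monodromies.

Our ansatz leaves $\tau$ equal to its background value. With $\hat\eta=\eta+A$, it reads

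$$
\begin{aligned}
ds^2&=e^{2W}ds^2(M)+e^{2U}ds^2(B)+e^{2V}\hat\eta^2,\qquad W=-\tfrac13(4U+V),\\
G&=D(\chi\overline\Omega)=(D\chi-3i\chi\hat\eta)\wedge\overline\Omega,\\
F_5&=-(1+\star)\big[\,q\,J^2\wedge\hat\eta+K_1\wedge J^2+K_2\wedge J\wedge\hat\eta\,\big].
\end{aligned}\tag{5}
$$

The fields on $M$ are a metric, two one-forms $A,a_1$, three real scalars $U,V,a$ and a complex scalar $\chi$. They enter through

$$
D\chi=d\chi+3iA\chi,\qquad j=\mathrm{Im}(\bar\chi D\chi),\qquad q=k+3|\chi|^2,
$$
$$
K_1=da-kA-2a_1-j,\qquad K_2=da_1,\qquad \Sigma=U+V,
$$

where $k$ is the constant five-form flux.

**This ansatz solves (1) and (2) if and only if the fields on $M$ solve the equations of**

$$
\begin{aligned}
S=\int\Big[&R-8|dU|^2-\tfrac43|d\Sigma|^2-2e^{-4U}|D\chi|^2-2e^{-8U}|K_1|^2\\
&-\tfrac12e^{8\Sigma/3}|dA|^2-e^{-4\Sigma/3}|K_2|^2-2\mathcal V\Big]\mathrm{vol}_M-\int A\wedge K_2\wedge K_2 .
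\end{aligned}\tag{6}
$$

The potential is $\mathcal V=-12v_1+2v_2+9v_3+v_4$, with

$$
v_1=e^{-4U-2\Sigma/3},\quad v_2=e^{-8U+4\Sigma/3},\quad v_3=e^{-4U-8\Sigma/3}|\chi|^2,\quad v_4=e^{-8U-8\Sigma/3}q^2 .
$$

We prove this by going through the ten-dimensional equations.

*The axio-dilaton.* Since $P$ is a transverse $(1,0)$-form, $\star P$ is a function on $M$ times $\mathrm{vol}_M\wedge\hat\eta\wedge J\wedge P$. This is $D$-closed, because $DP=0$ and $J^2\wedge P=0$. The source $G\wedge\star G$ contains $\overline\Omega\wedge\overline\Omega$ and vanishes. Hence $\tau$ solves its equation for arbitrary fields on $M$.

*The three-form.* Both $G^*$ and $\star G^*$ contain a factor $\Omega$. By (4), $P\wedge G^*=P\wedge\star G^*=0$, so $\mathcal D$ reduces to $D$ in the first two equations of (1). The Bianchi identity follows from (3). Using

$$
\star G=-e^{-4U}\overline\Omega\wedge\hat\eta\wedge*D\chi-3i\chi\,e^{-4U-8\Sigma/3}\,\overline\Omega\wedge\mathrm{vol}_M ,
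$$
$$
-\star\big[qJ^2\hat\eta+K_1J^2+K_2J\hat\eta\big]=-2q\,e^{8W}\mathrm{vol}_M+2e^{-8U}\hat\eta\wedge*K_1-e^{-4\Sigma/3}*K_2\wedge J ,
$$

the equation of motion becomes $\overline\Omega\wedge\hat\eta$ times

$$
D(e^{-4U}*D\chi)=\big(9e^{-4U}+6q\,e^{-8U}\big)e^{-8\Sigma/3}\chi\,\mathrm{vol}_M+2i\,e^{-8U}D\chi\wedge*K_1 . \tag{7}
$$

*The five-form.* Its source is

$$
\tfrac i2G\wedge G^*=J^2\wedge\big(iD\chi\wedge D\bar\chi-3\,d|\chi|^2\wedge\hat\eta\big).
$$

Since $dj=iD\chi\wedge D\bar\chi+3|\chi|^2dA$, the components along $J^2\hat\eta$, $J^2$ and $J\hat\eta$ hold by the definitions of $q$, $K_1$ and $K_2$. The component along $J$ is

$$
d(e^{-4\Sigma/3}*K_2)=4e^{-8U}*K_1-K_2\wedge dA. \tag{8}
$$

The component along $\hat\eta$ is $d(e^{-8U}*K_1)=0$, which follows from (8).

*The Einstein equation.* Take an orthonormal frame with $a,b$ along $M$, $i,j$ along $B$ and $9$ along the fibre. With $F=dA$, the non-zero Ricci components are

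$$
\begin{aligned}
R_{ij}&=e^{-2U}R^B_{ij}-\big(2e^{2V-4U}+e^{-2W}\Box U\big)\delta_{ij},\\
R_{99}&=4e^{2V-4U}-e^{-2W}\Box V+\tfrac12e^{2V-4W}|F|^2,\\
R_{a9}&=\tfrac12e^{-W-V}\nabla^b(e^{8\Sigma/3}F_{ab}),\\
R_{ab}&=e^{-2W}\big[R^M_{ab}-\eta_{ab}\Box W-8\partial_aU\partial_bU-\tfrac43\partial_a\Sigma\,\partial_b\Sigma-\tfrac12e^{8\Sigma/3}F_{ac}F_b{}^c\big].
\end{aligned}
$$

The axio-dilaton contributes to (2) only the term $2e^{-2U}\mathrm{Re}(P_iP_j^*)$. By (4), it cancels the non-Einstein part of $e^{-2U}R^B_{ij}$ for every value of $U$. The remaining terms are built algebraically from $\eta$, $J$ and $\Omega$, and the phase of $\Omega$ drops out. They have no $ai$ or $i9$ components, and their $ij$ components are proportional to $\delta_{ij}$. The $ij$, $99$ and $a9$ equations become

$$
\begin{aligned}
\Box U&=6v_1-2v_2-\tfrac92v_3-v_4-\tfrac12e^{-4U}|D\chi|^2-e^{-8U}|K_1|^2,\\
\Box\Sigma&=6v_1+2v_2-18v_3-2v_4+\tfrac12e^{8\Sigma/3}|F|^2-\tfrac12e^{-4\Sigma/3}|K_2|^2,\\
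d(e^{8\Sigma/3}*F)&=4q\,e^{-8U}*K_1-12e^{-4U}*j-K_2\wedge K_2 .
\end{aligned}\tag{9}
$$

After eliminating $\Box W$, the $ab$ equations become

$$
\begin{aligned}
R^M_{ab}={}&8\partial_aU\partial_bU+\tfrac43\partial_a\Sigma\,\partial_b\Sigma+2e^{-4U}\mathrm{Re}(D_a\chi D_b\bar\chi)+2e^{-8U}K_{1a}K_{1b}+\tfrac23\mathcal V\eta_{ab}\\
&+\tfrac12e^{8\Sigma/3}\big(F_{ac}F_b{}^c-\tfrac13\eta_{ab}|F|^2\big)+e^{-4\Sigma/3}\big(K_{2ac}K_{2b}{}^c-\tfrac13\eta_{ab}|K_2|^2\big).
\end{aligned}\tag{10}
$$

Equations (7)–(10) contain no internal coordinates, and they are the Euler–Lagrange equations of (6). This completes the proof.

The ansatz is also globally defined. The form $\overline\Omega$ has the same duality charge as $G$, so the two have the same monodromy. Moreover, the potential $\chi\overline\Omega$ pulls back to zero on a 7-brane, which wraps a complex curve of $B$.

## 3 Gauged $\mathcal N=2$ supergravity description

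The action (6) does not depend on $\tau$, so we can identify it at constant $\tau$. There (5) is the sector of the $\mathcal N=4$ model of [2] that is invariant under a combined Reeb and duality rotation leaving $\chi$ fixed. It is $\mathcal N=2$ supergravity with one vector multiplet and one hypermultiplet, with scalar manifold

$$
\mathrm{SO}(1,1)\times\frac{\mathrm{SU}(2,1)}{\mathrm U(2)} .
$$

The first factor is parameterised by $\Sigma$ and the second by $U,a,\chi$. The vectors gauge the shift of $a$ and the phase of $\chi$. As a check, $\mathcal V$ is the potential of [1] evaluated at $\tau=i$, $|b^\Omega|=|c^\Omega|=|\chi|$ and $\mathrm{Im}(b^\Omega\overline{c^\Omega})=|\chi|^2$.

For $k=2$ there is an AdS₅ vacuum of unit radius at $U=V=\chi=0$. Linearising (7)–(9) gives the following spectrum.

| multiplet | fluctuation | $m^2$ | $\Delta$ |
|---|---|---|---|
| gravity | $g_{\mu\nu}$, $\;A-2a_1$ | 0, 0 | 4, 3 |
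| massive vector | $U-V$ | 12 | 6 |
| | $A+a_1$ | 24 | 7 |
| | $\chi$ | 21 | 7 |
| | $4U+V$ | 32 | 8 |

This sign of $k$ is the supersymmetric one. Indeed, on a supersymmetric D3/7-brane background a closed $(0,3)$-form solves the linearised three-form equation [11]. In the Poincaré patch this form is $D(r^3\overline\Omega)$. The linearisation of (7) has $m^2=9+6k$, so $\chi=r^3$ solves it for $k=2$ and not for $k=-2$.

For $k=-2$ there are two vacua. One is again at the origin, where $\chi$ now has $m^2=-3$. The other is

$$
e^{4U}=e^{-4V}=\tfrac23,\qquad|\chi|^2=\tfrac13,\qquad\mathcal V=-\tfrac{27}4 .
$$

It lifts to an AdS₅ solution with three-form flux and varying axio-dilaton on every space (3), generalising Romans' solution [12]. We make no claim about its stability.

Compact spaces with non-constant $\tau$ do exist. Take a rational elliptic surface $y^2=x^3+f_4(z)x+g_6(z)$ over $\mathbb P^1$ with twelve nodal fibres, and let $\varpi$ be a period of $dx/y$. As in [13], the function

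$$
\mathcal W=(1+|z|^2)\,\tau_2|\varpi|^2
$$

is single-valued and positive. It is smooth except for logarithmic divergences at the twelve branes, so it lies in every $L^p$ with $p<\infty$. Let $\hat g$ be the unit round metric. The metric $\mathcal We^s\hat g$ satisfies (4) precisely when

$$
-\hat\nabla^2s=12\,\mathcal We^s-1 . \tag{11}
$$

After a constant shift of $s$, this is the Euler–Lagrange equation of

$$
I(s)=\tfrac12\int|ds|^2-4\pi\log\int\mathcal We^s
$$

on functions of zero mean. A standard argument [14] gives a minimiser. The Hölder and Moser–Trudinger inequalities yield $\log\int\mathcal We^s\le C_p+\frac p{16\pi}\int|ds|^2$ for every $p>1$, and taking $p<2$ shows that $I$ is coercive. The minimiser is $C^1$, and smooth away from the branes.

The resulting sphere has area $\pi/3$. Let $B$ be its product with a round sphere of curvature 6. Then $6J/2\pi$ has periods $(1,2)$. The circle bundle with connection $3\eta$ and these Chern numbers is a compact space satisfying (3).

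On such products one can keep more fields. Give the two factors independent radii, and expand $F_5$ in both Kähler forms $J_1,J_2$, with $\tau$ varying on the first factor. The axio-dilaton still drops out of every equation:

- $P\wedge\Omega=0$, as before.
- $\star P\propto\mathrm{vol}_M\wedge\hat\eta\wedge J_2\wedge P$ is $D$-closed.
- The stress tensor of $\tau$ cancels against the curvature of the first factor.

The equations thus coincide with those of the corresponding invariant sector of the $T^{1,1}$ truncation [5]. This adds the massless Betti vector and the relative radius to (6).

## 4 The massive modes of a general AdS₅ vacuum

We now allow arbitrary fluxes and assume no supersymmetry. The general vacuum is

$$
ds^2=e^{2\omega}(g_{\rm AdS}+g),\qquad F_5=f\,(\mathrm{vol}_Y+\mathrm{vol}_{\rm AdS}),
$$

with unit AdS radius, constant $f$, and $\omega,\tau,G$ defined on a closed manifold $(Y,g)$. Internal norms and Hodge stars refer to $g$. Define

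$$
h=e^{8\omega},\qquad Z=i\,e^{4\omega}*G .
$$

The three-form, axio-dilaton and external Einstein equations read

$$
\mathcal DZ=fG,\qquad D(h*P)=-\tfrac14e^{4\omega}G\wedge*G,\qquad\nabla^2h+32h=2f^2+e^{4\omega}|G|^2 . \tag{12}
$$

The breathing mode is known to have $\Delta=8$ on Freund–Rubin vacua [15]; see [16] for related integer dimensions in effective descriptions of flux vacua. The modes below were suggested by two duality transformations along the boundary directions. One adds a constant to the D3-brane harmonic function, and the other generates the non-commutative deformation [17]. The proofs use only (1), (2) and (12).

**For every function $\varphi$ on AdS₅ with $\Box\varphi=32\varphi$, the following perturbation solves the linearised equations:**

$$
\begin{aligned}
\delta(ds^2)&=f\varphi\,e^{2\omega}\big(g-\tfrac53g_{\rm AdS}\big),\qquad\delta\tau=0,\qquad\delta G=\mathcal D(\varphi Z)=d\varphi\wedge Z+f\varphi\,G,\\
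\delta F_5&=\varphi\,(2f^2-32h)\,\mathrm{vol}_Y+d\varphi\wedge*dh-dh\wedge*d\varphi-\varphi\big(32h+\tfrac{14}3f^2\big)\mathrm{vol}_{\rm AdS}.
\end{aligned}\tag{13}
$$

Self-duality holds because $\delta(\star)\,\mathrm{vol}_Y=-\frac{20}3f\varphi\,\mathrm{vol}_{\rm AdS}$ and $\star(d\varphi\wedge*dh)=-dh\wedge*d\varphi$. Next,

$$
d\,\delta F_5=(2f^2-32h-\nabla^2h)\,d\varphi\wedge\mathrm{vol}_Y+(\Box\varphi-32\varphi)\,dh\wedge\mathrm{vol}_{\rm AdS}.
$$

By (12) this is $-e^{4\omega}|G|^2d\varphi\wedge\mathrm{vol}_Y$, which equals $\delta(\frac i2G\wedge G^*)$.

For the three-form, the Bianchi identity is automatic, and

$$
\delta(i\star G)=-\tfrac{11}3f\varphi\,Z\wedge\mathrm{vol}_{\rm AdS}+h\,G\wedge*d\varphi .
$$

Both $\mathcal D$ of this expression and $\delta(G\wedge F_5)$ equal

$$
-\big(\tfrac{11}3f^2+32h\big)\varphi\,G\wedge\mathrm{vol}_{\rm AdS}+dh\wedge G\wedge*d\varphi .
$$

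The two sides of the axio-dilaton equation are rescaled by the same factor $1-\frac83f\varphi$.

The Ricci tensor varies by

$$
\delta R_{mn}=-16f\varphi\,g_{mn},\qquad\delta R_{\mu m}=\frac f{2h}\,\partial_\mu\varphi\,\partial_mh,\qquad\delta R_{\mu\nu}=f\varphi\Big(\frac{80}3+\frac{\nabla^2h}{3h}\Big)g_{\mu\nu}.
$$

On the right of (2), the five-form reproduces the first two expressions. The three-form does not contribute to them. Its $mn$ term is unchanged, since the rescalings of $G$ and of the metric cancel. Its $\mu m$ term vanishes, since $\langle*G,\iota_mG^*\rangle$ is real. In the $\mu\nu$ directions the two fluxes give

$$
f\varphi\Big(16+\frac{2f^2+e^{4\omega}|G|^2}{3h}\Big)g_{\mu\nu},
$$

which equals $\delta R_{\mu\nu}$ by (12). This proves the statement.

The mode is non-zero, because integrating the last equation in (12) shows that $f$ and $G$ cannot both vanish. It is not pure gauge either. By AdS covariance, a gauge parameter would have the form $\xi^\mu=\lambda(y)\partial^\mu\varphi$, $\xi^m=\varphi\,\kappa^m(y)$. The traceless part of $\delta g_{\mu\nu}$ forces $\lambda=0$, and then $\delta g_{\mu m}=0$ forces $\kappa=0$.

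We turn to the two-forms. For real constants $n_1,n_2$, not both zero, set

$$
u=i\tau_2^{-1/2}(n_1\tau-n_2),\qquad w=i\,e^{4\omega}u,\qquad S=\mathrm{Im}(\bar uZ).
$$

Then $\mathcal Du=0$ and $dS=f\,\mathrm{Im}(\bar uG)$. Let $b,b'$ be real two-forms on AdS₅ with

$$
db=-4*b',\qquad db'=4*b .
$$

They satisfy $d*db=16*b$, so they describe a field with $m^2=16$ and $\Delta=6$.

**For every such $u$, $b$ and $b'$, the following perturbation solves the linearised equations, with the metric and $\tau$ unchanged:**

$$
\delta G=\mathcal D\big(wb+\tfrac f4ub'\big)=\mathcal Dw\wedge b+fu*b-4w*b',\qquad\delta F_5=-*S\wedge b-S\wedge*b . \tag{14}
$$

The form $\delta F_5$ is self-dual. With $\beta=wb+\frac f4ub'$ it can be written as $\mathrm{Im}(\beta^*\wedge G)-\frac14d(b'\wedge S)$. Hence $d\,\delta F_5=\mathrm{Im}(\delta G^*\wedge G)$, which is the linearised Bianchi identity.

The Einstein and axio-dilaton equations receive no linear terms. This is because $\delta G$ has at most one internal leg, while $\delta F_5$ has at most three legs of each kind.

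It remains to check the three-form equation. We have

$$
i\star\delta G=i\,e^{4\omega}*\mathcal Dw\wedge*b+\mathrm{vol}_Y\wedge(fw\,b+4hu\,b').
$$

In $\mathcal D(i\star\delta G)=\delta G\wedge F_5+G\wedge\delta F_5$ the terms in $*b'$ cancel. The terms in $*b$ require

$$
\mathcal D\big(i\,e^{4\omega}*\mathcal Dw\big)+(f^2-16h)\,u\,\mathrm{vol}_Y+G\wedge S=0 . \tag{15}
$$

Using $Du=-P\bar u$, one finds $i\,e^{4\omega}\mathcal Dw=-\frac12u\,dh+2h\bar uP$, and therefore

$$
\mathcal D\big(i\,e^{4\omega}*\mathcal Dw\big)=-\tfrac12u\,\nabla^2h\,\mathrm{vol}_Y+2\bar u\,D(h*P).
$$

Also $G\wedge S=\frac12e^{4\omega}\big(\bar u\,G\wedge*G+u|G|^2\mathrm{vol}_Y\big)$. The coefficients of $\bar u$ and $u$ in (15) are thus the second and third equations of (12), and (15) holds.

This mode is not pure gauge, since no diffeomorphism gives $\delta G$ a purely external component.

On a Sasaki–Einstein vacuum, (13) and (14) have constant profiles and are the modes $4U+V$ and $b_2,c_2$ of [1]. On Romans' vacuum, (13) is one of the two scalars with $m^2=32$ found by Skenderis, Taylor and Tsimpis [3].

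## 5 The holographic picture

By section 4, the supergravity spectrum of every such vacuum contains a scalar of dimension 8 and two-forms of dimension 6. As noted in [1, 3], consistency of a truncation corresponds to closure of the dual operators under the operator product expansion. We now test this for the universal modes, by asking whether their stress tensor sources massive gravitons. The test is classical [18], and the explicit profiles allow us to apply it to any vacuum.

We call a truncation *standard* if its metric has the form

$$
ds^2=e^{2\omega(x,y)}g_{\mu\nu}(x)\,dx^\mu dx^\nu+\gamma_{mn}(x,y)\,(dy^m+A^m)(dy^n+A^n), \tag{16}
$$

where $\varrho=e^{3\omega}\sqrt{\det\gamma}$ is independent of $x$ and $\partial_m(\varrho A^m)=0$. This includes (5), the model of [2], and the truncations built from generalised $G$-structures without trombone gauging [6]. A truncation *keeps* a mode if it contains families of solutions tangent to that mode, up to diffeomorphisms preserving (16).

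Write $\simeq$ for equality of traceless parts. For $A^m=0$ the external Ricci tensor of (16) is

$$
R_{\mu\nu}\simeq R_{\mu\nu}(g)-3\,\partial_\mu\omega\,\partial_\nu\omega-\tfrac14\gamma^{mp}\gamma^{nq}\partial_\mu\gamma_{mn}\partial_\nu\gamma_{pq}. \tag{17}
$$

The modes (13) and (14) have $A^m=0$. A second-order $A^m$ would enter (17) through $\nabla_{(\mu}\partial_m(\varrho A^m_{\nu)})$, which vanishes. Second-order corrections to the fluxes contribute only pure traces to the external components of (2). At second order, therefore, $R_{\mu\nu}(g)$ is determined up to its trace by the first-order mode. Since $g_{\mu\nu}$ depends only on $x$, the result must be independent of $y$.

For the scalar (13), adding the contributions of the metric, the three-form and the five-form gives $R_{\mu\nu}(g)\simeq N\,\partial_\mu\varphi\,\partial_\nu\varphi$, with

$$
N=\tfrac{10}3f^2+\tfrac12e^{4\omega}|G|^2+\frac{|dh|^2}{2h}=\tfrac73f^2+\tfrac12\,(32-\mathcal M^2)\,h . \tag{18}
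$$

The second equality uses (12). The operator $\mathcal M^2=-h^{-1}\nabla^mh\nabla_m$ is the graviton mass operator [19]. The source for a massive graviton with profile $\psi$ and mass $m$ is thus proportional to

$$
\int_Y h\,\psi\,N=\tfrac12\,(32-m^2)\int_Yh^2\psi .
$$

**A standard truncation can keep the scalar (13) only if $(32-\mathcal M^2)h$ is constant.**

This condition holds on the spaces of section 2, which are unwarped. It fails on the $\beta$-deformation of $T^{1,1}$ with real parameter [7]. There $h$ is non-constant and invariant under the three-torus of isometries. On such functions $\mathcal M^2$ is the undeformed Laplacian, whose eigenvalues $6[\ell_1(\ell_1+1)+\ell_2(\ell_2+1)]$ are multiples of 12 [20] and so never equal 32.

Hence the hypothesis $G=0$ of section 2 cannot simply be dropped for this mode. The truncation of [6] on that background must contain a different scalar, so the background has at least two scalars of dimension 8.

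For the two-forms (14), choose a solution with $b=0$ and $b'\neq0$ at some point of AdS₅. This is possible because the values of solutions at a point form a non-zero Lorentz-invariant complex subspace of the two-forms $b+ib'$, and hence the whole space. At that point $\delta F_5=0$ and $\delta G=-4w*b'$, so

$$
R_{\mu\nu}(g)\simeq8\,e^{4\omega}|u|^2\;b'_{\mu\rho}\,b'_\nu{}^{\rho}. \tag{19}
$$

**A standard truncation can keep the two-form labelled by $u$ only if $e^{4\omega}|u|^2$ is constant.**

On the spaces of section 2, this would confine $\tau$ to a curve in the upper half-plane. That is impossible for a non-constant holomorphic function. None of the modes (14) can then be kept, even locally, which accounts for the absence of the massive gravitino multiplet from (6).

Finally, suppose that a standard truncation keeps (14) for all $u$. Then

$$
\frac{e^{4\omega}}{\tau_2},\qquad\frac{e^{4\omega}\tau_1}{\tau_2},\qquad\frac{e^{4\omega}|\tau|^2}{\tau_2}
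$$

are constant, and hence so are $\tau$ and $\omega$. A smooth, compact, source-free supersymmetric AdS₅ solution of type IIB supergravity with constant warp factor is Sasaki–Einstein [21]. Conversely, on a Sasaki–Einstein manifold the model of [2] keeps both (13) and (14).

We conclude that **the modes (13) and (14) exist on every smooth compact supersymmetric vacuum, and a standard truncation keeps all of them if and only if that vacuum is Sasaki–Einstein.** It remains open which vacua with three-form flux admit truncations built on other massive modes, as the $\beta$-deformed ones do.
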